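\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\mb}{\mathbf}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\mathsf{KL}}

\begin{document}
\title{The Exact Minimax Risk of Estimating\\ Clustered Gaussian Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We observe $n$ vectors in $\R^d$ in standard Gaussian noise, and know only that their means take at most $k$ distinct values. The minimax squared-error risk is known to be of order $\min(kd+n\log k,\,nd)$. This paper finds the constant when the number of clusters is large.

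If $d/\log k\to\infty$, the minimax risk is asymptotic to $kd\,\psi\big(2n\log k/(kd)\big)$, where $\psi$ is an explicit function with two branches. On the first branch the risk is $kd+(2.510\ldots)\,n\log k$. On the second it is $b\,kd$, where $b-\log(1+b)=2n\log k/(kd)$. When $kd$ and $n\log k$ are comparable, the risk therefore exceeds the sum of the risks with known labels and with known centres, and the $k$-means estimator is not asymptotically minimax. If $d=O(\log k)$ and $k=o(n)$, the minimax risk is asymptotic to $nd(1-k^{-2/d})$. One estimator attains all these constants without knowing $k$.
\end{abstract}

\begin{IEEEkeywords}
Clustering, high-dimensional estimation, I-MMSE relation, minimax risk, sharp constants, shrinkage.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{S}{uppose} that unknown vectors $\bth_1,\ldots,\bth_n\in\R^d$ are observed as
\[ \mb y_i=\bth_i+\mb w_i,\qquad i=1,\ldots,n, \]
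where the $\mb w_i$ are independent $\mathcal N(\mb 0,\mb I)$ vectors. Stacking them as rows gives $\mb Y=\bTh+\mb W\in\R^{n\times d}$. Let $\mathcal C_k$ be the set of $n\times d$ matrices with at most $k$ distinct rows, where $k\le n$. We call the distinct rows \emph{centres}, and the index of the centre used by a row its \emph{label}. Nothing is assumed about the sizes of the clusters or the distances between them. The quantity of interest is the minimax risk
\[ R^*(n,d,k):=\inf_{\hat\bTh}\ \sup_{\bTh\in\mathcal C_k}\E\norm{\hat\bTh(\mb Y)-\bTh}^2 . \]
Since $\mathcal C_k$ is a cone, a known noise variance $\sigma^2$ simply multiplies $R^*$ by $\sigma^2$.

The order of $R^*$ is $\min(kd+n\log k,\,nd)$ for $k\ge2$ \cite{klopp}. For ellipsoids \cite{pinsker} and for sparse vectors \cite{djhs,dj}, the minimax risk is known together with its constant. To our knowledge, the constant for clustered means has remained open.

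Two easier problems suggest an answer. If the labels are known, the risk is $kd$. If the centres are known and $d\gg\log k\gg1$, the worst-case risk is about $2n\log k$. One might guess that $R^*\sim kd+2n\log k$. This guess is correct when one term dominates, and wrong when the two are comparable. Uncertainty about the labels hides the centres, and uncertainty about the centres hides the labels.

The paper makes the following contributions.
\begin{itemize}
\item We determine $R^*$ up to a factor $1+o(1)$ as $k\to\infty$, both for $d/\log k\to\infty$ and for $d=O(\log k)$ with $k=o(n)$ (Theorems~\ref{thm:main} and~\ref{thm:low}).
\item We prove a non-asymptotic upper bound for any matrix whose columns lie in one unknown member of a finite family of subspaces (Theorem~\ref{thm:upper}).
\item We show that a random clustered signal stays close to pure noise, in normalized relative entropy, all the way up to the first-moment threshold (Theorem~\ref{thm:lower}). The number of clusters may be far larger than the dimension.
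\item We deduce that $k$-means misses the optimal constant, and that adapting to $k$ costs nothing to first order (Corollaries~\ref{cor:kmeans} and~\ref{cor:adapt}).
\end{itemize}

\subsection{Related work}

Minimax rates for matrices with a block structure were found by Gao, Lu and Zhou \cite{glz} and by Gao, Lu, Ma and Zhou \cite{glmz}. Klopp, Lu, Tsybakov and Zhou \cite{klopp} treated a general class that includes $\mathcal C_k$. Their bounds match up to constant factors. The sharpest explicit upper bound we know of follows from Leung and Barron \cite{lb}: exponential weighting of the $k^n$ least-squares estimators has risk at most $kd+4n\log k$. Empirical Bayes denoising of clustered means in fixed dimension is studied in \cite{saha}, and pooling of many high-dimensional means in \cite{bfm}.

A separate literature asks when the labels can be recovered. Banks et al.\ \cite{banks} gave first- and second-moment bounds on the threshold for a fixed number of random centres; the two differ by a factor $\sqrt2$ for large $k$. Lesieur et al.\ \cite{lesieur} predicted the threshold by the methods of statistical physics. Even, Giraud and Verzelen \cite{egv} found its order for general $(n,d,k)$.

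Our proofs use the I-MMSE relation of Guo, Shamai and Verd\'u \cite{gsv} and Stein's lemma \cite{stein}. The step from small relative entropy to large Bayes risk is standard in work on all-or-nothing transitions \cite{rxz,nwz}. The fact that good channel codes have the MMSE of a Gaussian input is also known \cite{peleg,bustin}. Our use of a martingale to show that most observations barely move a posterior mean is in the spirit of Montanari's pinning lemma \cite{montanari}. The new ingredients are the inequality in Lemma~\ref{lem:column} and the expansion of the likelihood ratio in the proof of Theorem~\ref{thm:lower}.

Section~\ref{sec:main} states the formulas for the minimax risk. Sections~\ref{sec:upper} and~\ref{sec:lower} present the upper and lower bounds behind them, and Section~\ref{sec:num} compares the constants numerically. The theorems are proved in Section~\ref{sec:proofs} and the lemmas in the Appendix. Section~\ref{sec:conc} lists what remains open.

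\subsection{Notation}

Vectors and matrices are in bold, and $\norm{\cdot}$ is the Euclidean or Frobenius norm. Rows carry subscripts and columns carry superscripts, so $\mb y^{(j)}$ is the $j$th column of $\mb Y$. Logarithms are natural, and $[n]=\{1,\ldots,n\}$. We write $I(\cdot\,;\cdot)$ for mutual information and $\KL(\cdot\|\cdot)$ for relative entropy. The law of $\mb Y$ is $\mathbb P_\pi$ under a prior $\pi$, and $\mathbb P_0$ when $\bTh=\mb 0$. Limits are taken along arbitrary sequences of triples $(n,d,k)$ that satisfy the stated conditions.

\section{The minimax risk}\label{sec:main}

Define
\[ u(b):=b-\log(1+b),\qquad b\ge0 . \]
This is a convex increasing bijection of $[0,\infty)$. Let $\beta$ be its inverse. To see why $u$ appears, take $k$ clusters of equal size with independent Gaussian centres, scaled so that $\E\norm{\bTh}^2=b\,kd$. If the labels are known, the relative entropy between the data and pure noise is $\frac12kd\,u(b)$. Describing the labels takes about $n\log k$ nats. So we may expect the signal to be invisible as long as $u(b)$ is smaller than
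\[ h:=\frac{2n\log k}{kd}. \]

Let $b_*$ be the positive root of $\log(1+b)=2b/(1+b)$, and put $h_*:=u(b_*)$ and $\mu_*:=1+1/b_*$. Numerically,
\[ b_*\approx3.9216,\qquad h_*\approx2.3279,\qquad \mu_*\approx1.2550 . \]
The defining equation gives $h_*=b_*(b_*-1)/(1+b_*)$, so $1+\mu_*h_*=b_*$. Hence the function
\begin{equation}\label{eq:psi}
\psi(h):=\begin{cases}1+\mu_*h,&0\le h\le h_*,\\ \beta(h),&h\ge h_*,\end{cases}
\end{equation}
is continuous. It satisfies $\psi(h)/h\to1$ as $h\to\infty$. We will use it through its tangent lines.

\begin{lemma}\label{lem:tangent}
The root $b_*$ is unique. For every $h\ge0$ there are $c\ge1$ and $\mu\in(1,\mu_*]$ such that $\psi(h)=c+\mu h$ and
\begin{equation}\label{eq:tangent}
s\le c+\mu\,u(s)\qquad\text{for all }s\ge0 .
\end{equation}
\end{lemma}

The following two theorems are the main results.

\begin{thm}\label{thm:main}
If $k\to\infty$ and $d/\log k\to\infty$, then
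\[ R^*(n,d,k)=(1+o(1))\;kd\;\psi\!\left(\frac{2n\log k}{kd}\right). \]
\end{thm}

\begin{thm}\label{thm:low}
If $k\to\infty$, $k/n\to0$ and $d=O(\log k)$, then
\[ R^*(n,d,k)=(1+o(1))\;nd\,\big(1-k^{-2/d}\big). \]
\end{thm}

The proofs are in Sections~\ref{pf:main} and~\ref{pf:low}.

\begin{rem}
By Lemma~\ref{lem:tangent}, $\psi(h)>1+h$ for every $h>0$. So the additive guess $kd+2n\log k$ is too small whenever $h$ has a finite positive limit.
\end{rem}

\begin{rem}
The two branches of $\psi$ come from different priors. For $h\ge h_*$, the proof uses clusters of equal size with Gaussian centres. For $h<h_*$, it uses only a fraction $h/h_*$ of the clusters in this way. Almost every other cluster is a single row with an unrestricted mean.
\end{rem}

The $k$-means estimator $\hat\bTh_{\rm LS}$ is a closest point to $\mb Y$ in $\mathcal C_k$. Its risk is already too large when the data are pure noise.

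\begin{corr}\label{cor:kmeans}
In the setting of Theorem~\ref{thm:main}, suppose that $h\to h_0\in(0,\infty)$. Then, at $\bTh=\mb 0$,
\[ \liminf\frac{\E\norm{\hat\bTh_{\rm LS}-\bTh}^2}{R^*(n,d,k)}\ge\frac{1+\beta(h_0)}{\psi(h_0)}>1 . \]
\end{corr}

\begin{corr}\label{cor:adapt}
For each $(n,d)$ there is an estimator that does not depend on $k$ and whose maximum risk over $\mathcal C_k$ is $(1+o(1))R^*(n,d,k)$, in the settings of both Theorems~\ref{thm:main} and~\ref{thm:low}.
\end{corr}

\section{An upper bound for columns that share a subspace}\label{sec:upper}

A labelling $z:[n]\to[k]$ determines the subspace of vectors in $\R^n$ that are constant on each cluster. A matrix is in $\mathcal C_k$ exactly when all its columns lie in one such subspace. We first bound the Bayes risk for one column.

\begin{lemma}\label{lem:column}
Let $(\mb P,\bth)$ take finitely many values, where $\mb P$ is an orthogonal projection on $\R^n$ of rank at most $k$ and $\mb P\bth=\bth$. Let $\mb y=\bth+\mb w$, with $\mb w\sim\mathcal N(\mb 0,\mb I)$ independent of $(\mb P,\bth)$. Put
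\[ J:=I(\mb P;\mb y),\qquad \Delta^2:=\E\norm{\E[\mb P\mid\mb y]-\E\mb P}^2 . \]
If $c\ge1$ and $\mu>0$ satisfy \eqref{eq:tangent}, then for every $\epsilon\in(0,1)$,
\[ \E\norm{\bth-\E[\bth\mid\mb y]}^2\le ck+\frac{2\mu}{1-\epsilon}\left(J+2\Delta\sqrt{\frac{J+k}{\epsilon}}\right). \]
\end{lemma}

The proof studies an observer who knows $\mb P$. This observer shrinks the data towards the posterior mean computed \emph{without} $\mb P$, using a separate shrinkage factor along each eigenvector of $\E\mb P$, and then projects. The gain over the posterior mean is limited by $J$. Because the posterior mean and the data share the same noise, the risk of the observer contains a cross term, which Stein's lemma evaluates up to an error governed by $\Delta$.

When the columns are revealed one at a time, the posterior means of $\mb P$ form a martingale. The values of $\Delta^2$ therefore sum to at most $k$ in expectation, however large $d$ is. This gives the following bound.

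\begin{thm}\label{thm:upper}
Let $\mathcal V$ be a family of at most $e^H$ subspaces of $\R^n$, each of dimension at most $k$. Let $\mathcal T$ be the set of $n\times d$ matrices whose columns all lie in a common member of $\mathcal V$. For every $\epsilon\in(0,1)$,
\[ \inf_{\hat\bTh}\sup_{\bTh\in\mathcal T}\E\norm{\hat\bTh-\bTh}^2\le\frac{1+6/\sqrt{\epsilon d}}{1-\epsilon}\;kd\;\psi\!\left(\frac{2H}{kd}\right). \]
\end{thm}

The proof is in Section~\ref{pf:upper}. With $\epsilon=d^{-1/3}$, the first factor is $1+O(d^{-1/3})$.

\section{A clustered signal that resembles noise}\label{sec:lower}

The next theorem confirms the entropy count at the start of Section~\ref{sec:main}.

\begin{thm}\label{thm:lower}
Let $n=kr$ with $r$ an integer. Suppose that $k\to\infty$, $d/\log k\to\infty$ and $h=2r\log k/d\to h_0\in(0,\infty)$. For every fixed $b\in(0,\beta(h_0))$ there are priors $\pi$ with bounded support in $\mathcal C_k$ such that
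\[ \E_\pi\norm{\bTh}^2=(1+o(1))\,b\,kd,\qquad \KL(\mathbb P_\pi\|\mathbb P_0)=o(kd). \]
\end{thm}

The proof is in Section~\ref{pf:lower}. The likelihood ratio is an average over candidate centres and candidate labels. We separate the rows whose candidate centre is correlated with the true one from the remaining rows. There are only $e^{o(kd)}$ ways to choose and label the first group. The noise in the second group can be averaged out at negligible cost.

\section{Numerical comparison}\label{sec:num}

Table~\ref{tab} evaluates the formulas above. At $h=5$, the minimax risk exceeds the additive guess by about $18\%$, and the bound from \cite{lb} exceeds the minimax risk by about $55\%$.

\begin{table}[h]
\centering
\caption{Limiting risks and bounds, divided by $kd$, when $d/\log k\to\infty$}
\label{tab}
\begin{tabular}{l|ccccc}
$h$ & $0.5$ & $1$ & $h_*$ & $5$ & $20$\\ \hline
Additive guess, $1+h$ & 1.50 & 2.00 & 3.33 & 6.00 & 21.00\\
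Minimax risk, $\psi(h)$ & 1.63 & 2.26 & 3.92 & 7.09 & 23.19\\
Lower bound for $k$-means, $1+\beta(h)$ & 2.36 & 3.15 & 4.92 & 8.09 & 24.19\\
Upper bound from \cite{lb}, $1+2h$ & 2.00 & 3.00 & 5.66 & 11.00 & 41.00
\end{tabular}
\end{table}

\section{Proofs}\label{sec:proofs}

\subsection{Mathematical preliminaries}

\begin{fact}[Minimax theorem \cite{lecam,johnstone}]\label{f:minimax}
For a Gaussian mean restricted to any nonempty set, the minimax squared-error risk equals the supremum of the Bayes risks of finitely supported priors on that set.
\end{fact}

Let $\mb x$ be a bounded random vector and let $\mb B_t$ be an independent standard Brownian motion. Write
\[ \mb y_t=t\mb x+\mb B_t,\quad \mb m_t=\E[\mb x\mid\mb y_t],\quad \mb A_t=\operatorname{Cov}(\mb x\mid\mb y_t),\quad D(t)=\E\tr\mb A_t . \]
Here and below, a subscript $t$ denotes time and not a row. The Bayes risk of $\mb x$ in unit noise is $D(1)$, and that of $\sqrt t\,\mb x$ is $tD(t)$.

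\begin{fact}[\cite{gsv,payaro}]\label{f:immse}
We have $2I(\mb x;\mb y_t)=\int_0^tD(s)\,ds$. The Jacobian of $\mb m_t$ as a function of $\mb y_t$ is $\mb A_t$. For every fixed vector $\mb v$,
\[ \frac{d}{dt}\,\E\,\mb v^T\mb A_t\mb v=-\E\norm{\mb A_t\mb v}^2 . \]
In particular, $D'(t)=-\E\norm{\mb A_t}^2$.
\end{fact}

Let $\mb P$ take finitely many values, with $(\mb P,\mb x)$ independent of $\mb B$. Let $D_P(t)\le D(t)$ be the minimum mean squared error given both $\mb y_t$ and $\mb P$. Applying Fact~\ref{f:immse} with and without conditioning on $\mb P$ gives
\begin{equation}\label{eq:area}
2I(\mb P;\mb x+\mb B_1)=\int_0^1\big(D(t)-D_P(t)\big)\,dt .
\end{equation}

\begin{lemma}\label{lem:riccati}
Let $\lambda:[0,1]\to[0,\infty)$ satisfy $\lambda'\le-\lambda^2$. Then $\lambda(1)=a/(1+a)$ for some $a\in[0,\infty)$, and $\lambda(t)\ge a/(1+at)$ on $[0,1]$.
\end{lemma}

\begin{lemma}\label{lem:area}
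Let $\bar D\ge D$ be nonincreasing on $[0,1]$, with $\int_0^1(\bar D-D)\le\gamma$. For every $\delta\in(0,1)$, the Bayes risk of $\sqrt{1-\delta}\,\mb x$ in unit noise is at least $(1-\delta)(\bar D(1)-\gamma/\delta)$.
\end{lemma}

\begin{lemma}\label{lem:code}
If $k\to\infty$ and $(\log k)/d\to\rho\in(0,\infty]$, then $R^*(n,d,k)\ge(1-e^{-2\rho}-o(1))\,nd$.
\end{lemma}

The last two facts are needed only for the corollaries.

\begin{fact}[Talagrand \cite{talagrand}]\label{f:t2}
Any law $\mathbb P$ can be coupled with the standard Gaussian law $\mathbb P_0$ so that the mean squared distance is at most $2\,\KL(\mathbb P\|\mathbb P_0)$.
\end{fact}

\begin{fact}[\cite{lb,dt}]\label{f:ew}
Given $M$ fixed vectors $\mb f_1,\ldots,\mb f_M$ and an observation from $\mathcal N(\bth,\sigma^2\mb I)$, exponential weighting at temperature $4\sigma^2$ has risk at most $\min_j\norm{\mb f_j-\bth}^2+4\sigma^2\log M$.
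\end{fact}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{pf:upper}

By Fact~\ref{f:minimax}, it suffices to bound the Bayes risk of a finitely supported prior on $\mathcal T$. To each support point assign a member of $\mathcal V$ that contains its columns, and let $\mb P$ be the projection onto it. Take $(c,\mu)$ from Lemma~\ref{lem:tangent} at the point $2H/(kd)$, and write
\[ \Psi:=kd\,\psi\big(2H/(kd)\big)=c\,kd+2\mu H\ \ge\ kd+H . \]

Let $\mathcal F_j$ be generated by $\mb y^{(1)},\ldots,\mb y^{(j)}$. The Bayes risk is at most
\[ \sum_{j=1}^d\E\norm{\bth^{(j)}-\E[\bth^{(j)}\mid\mathcal F_j]}^2 . \]
Given $\mathcal F_{j-1}$, the pair $(\mb P,\bth^{(j)})$ takes finitely many values and $\mb w^{(j)}$ is an independent standard Gaussian vector. So Lemma~\ref{lem:column} applies conditionally. Denote its two parameters by $J_j$ and $\Delta_j$; they are $\mathcal F_{j-1}$-measurable.

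The chain rule gives $\sum_j\E J_j=I(\mb P;\mb Y)\le H$. The increments of the martingale $\E[\mb P\mid\mathcal F_j]$ are orthogonal, so $\sum_j\E\Delta_j^2\le\E\norm{\mb P}^2\le k$. By the Cauchy--Schwarz inequality,
\[ \sum_j\E\Big[\Delta_j\sqrt{J_j+k}\Big]\le\sqrt{k(H+kd)}\le\Psi/\sqrt d . \]
The Bayes risk is therefore at most
\[ c\,kd+\frac{2\mu}{1-\epsilon}\left(H+\frac{2\Psi}{\sqrt{\epsilon d}}\right)\le\frac{1+4\mu/\sqrt{\epsilon d}}{1-\epsilon}\,\Psi , \]
and $4\mu\le4\mu_*<6$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{pf:lower}

The assumptions imply that $r\to\infty$ and that $n\log k$ is of order $kd$. We may assume $u(b)\le h$. Choose $\eta\to0$ so slowly that
\[ \eta^4d/\log k\to\infty,\qquad \eta^2r\to\infty,\qquad \log(1/\eta)=o(\log k). \]
Put $\tau:=b/r$, $S:=\tau d$ and $K:=\lceil4/\eta^2\rceil$. Note that $nS=b\,kd$.

\emph{The prior.} Let $\bxi_1,\ldots,\bxi_k$ be independent $\mathcal N(\mb 0,\tau\mb I)$ vectors in $\R^d$, and let $\mathcal G$ be the event
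\[ \big|\ip{\bxi_j}{\bxi_l}-S\,\mathsf 1_{\{j=l\}}\big|\le\eta^2S/4\qquad\text{for all }j,l\in[k]. \]
By Bernstein's inequality, $\mathcal G$ fails with probability at most $2k^2e^{-c_0\eta^4d}$ for an absolute constant $c_0>0$. So eventually $\mathbb P(\mathcal G)\ge1/2$.

Draw the centres conditionally on $\mathcal G$. Independently, draw $z:[n]\to[k]$ uniformly among the labellings with all clusters of size $r$. Set $\bth_i=\bxi_{z(i)}$. This prior $\pi$ has bounded support, and $\norm{\bTh}^2=(1+O(\eta^2))nS$.

Let $L=d\mathbb P_\pi/d\mathbb P_0$. We must show that $\E\log L(\mb Y)=o(kd)$. Since $L$ is invariant under permutations of the rows, we may fix the true labelling $z$.

\emph{Expanding the likelihood ratio.} Write $\ell_i(\bxi):=\exp(\ip{\bxi}{\mb y_i}-\norm{\bxi}^2/2)$. Let $\E'$ denote expectation over independent candidates $\bxi'_1,\ldots,\bxi'_k\sim\mathcal N(\mb 0,\tau\mb I)$. A uniformly random map $[n]\to[k]$ has all clusters of size $r$ with probability $n!/((r!)^kk^n)\ge e^{-n}$. Removing the two conditionings in the definition of $\pi$ thus gives
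\begin{equation}\label{eq:L}
L\le2e^n\,\E'\Bigg[\mathsf 1_{\{\max_l\norm{\bxi'_l}^2\le2S\}}\prod_{i=1}^n\frac1k\sum_{l=1}^k\ell_i(\bxi'_l)\Bigg].
\end{equation}

Call a candidate $\bxi'$ \emph{aligned} with a true centre $\bxi_j$ if $\ip{\bxi'}{\bxi_j}>\eta S$. Suppose that $\norm{\bxi'}^2\le2S$ and that $\bxi'$ is aligned with $p$ true centres. On $\mathcal G$, the sum of these centres has squared norm at most $pS+p^2\eta^2S/4$. By the Cauchy--Schwarz inequality,
\[ (p\eta S)^2\le2S\big(pS+p^2\eta^2S/4\big), \]
and so $p\le K$.

In the $i$th factor of \eqref{eq:L}, collect the candidates that are not aligned with $\bth_i$ into one term
\[ U_i:=\frac1k\sum_{l=1}^k\ell_i(\bxi'_l)\,\mathsf 1_{\{\ip{\bxi'_l}{\bth_i}\le\eta S\}} . \]
Now expand the product. Its terms are indexed by maps $f:[n]\to\{0,1,\ldots,k\}$. The value $f(i)=0$ selects $U_i$, and $f(i)=l\ge1$ selects the aligned candidate $l$. By the bound on $p$, a term can be nonzero only if each set $T_l:=f^{-1}(l)$, $l\ge1$, meets at most $K$ true clusters. Let $\mathcal S$ be the set of maps with this property. It depends only on $z$.

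To count $\mathcal S$, choose for each $l$ a list of $K$ true clusters that cover $T_l$. There are at most $k^{Kk}$ choices. If cluster $j$ is on $g_j$ lists, then $\sum_jg_j\le Kk$, and each of its rows has at most $g_j+1$ possible values of $f$. The arithmetic--geometric mean inequality gives $\prod_j(g_j+1)^r\le(K+1)^n$. Hence
\begin{equation}\label{eq:count}
\log|\mathcal S|\le Kk\log k+n\log(K+1)=o(n\log k)=o(kd).
\end{equation}

For $f\in\mathcal S$, define
\[ Z_f:=\E'\Bigg[\prod_{i:f(i)\ne0}\frac{\ell_i(\bxi'_{f(i)})}k\Bigg],\qquad
L_f:=\E'\Bigg[\prod_{i:f(i)\ne0}\frac{\ell_i(\bxi'_{f(i)})}k\prod_{i:f(i)=0}U_i\Bigg]. \]
Dropping the remaining indicators in the expansion shows that $L\le2e^n\sum_{f\in\mathcal S}L_f$.

\emph{Averaging the unaligned rows.} The expectation of $\ell_i(\bxi')$ over $\mb w_i$ is $\exp\ip{\bxi'}{\bth_i}$. So the expectation of $U_i$ over $\mb w_i$ is at most $e^{\eta S}$. The noise vectors are independent, and $Z_f$ does not involve the noise in rows with $f(i)=0$. It follows that $\E[L_f/Z_f]\le e^{\eta Sn}$. Since $\sum_fL_f\le(\max_fZ_f)\sum_fL_f/Z_f$, Jensen's inequality gives
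\begin{equation}\label{eq:ElogL}
\E\log L\le\log2+n+\log|\mathcal S|+\eta\,b\,kd+\E\max_{f\in\mathcal S}\log Z_f .
\end{equation}
The first four terms are $o(kd)$.

\emph{The aligned rows.} The maximum in \eqref{eq:ElogL} is nonnegative, because $f\equiv0$ gives $Z_f=1$. Its expectation is therefore at most $2\tilde\E\max_f\log Z_f$, where $\tilde\E$ refers to true centres that are not conditioned on $\mathcal G$. Under $\tilde\E$, the columns of $\mb Y$ are independent $\mathcal N(\mb 0,\mb I+b\mb P)$ vectors, with $\mb P$ the projection determined by $z$.

With $t_l:=|T_l|$, a Gaussian integral gives
\begin{equation}\label{eq:logZ}
\log Z_f=\sum_{l=1}^k\left[\frac{\tau\norm{\sum_{i\in T_l}\mb y_i}^2}{2(1+\tau t_l)}-\frac d2\log(1+\tau t_l)-t_l\log k\right].
\end{equation}
The set $T_l$ meets each true cluster in at most $\min(t_l,r)$ rows, so
\[ \tilde\E\Big\|\sum_{i\in T_l}\mb y_i\Big\|^2\le d\,t_l\big(1+\tau\min(t_l,r)\big). \]
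Put $x=t_l/r$. The $l$th term of \eqref{eq:logZ} has mean at most $\frac d2\big(g(x)-hx\big)$, where
\[ g(x):=\frac{bx\,(1+b\min(x,1))}{1+bx}-\log(1+bx). \]
For $x\le1$, convexity gives $g(x)=u(bx)\le xu(b)\le hx$. For $x\ge1$, we have $g'(x)=b^2(1-x)/(1+bx)^2\le0$, so $g(x)\le u(b)\le hx$. Hence $\tilde\E\log Z_f\le0$ for every $f$.

It remains to control the fluctuations. The random part of \eqref{eq:logZ} is $\frac12\sum_j(\mb y^{(j)})^T\mb G\,\mb y^{(j)}$. Since the sets $T_l$ are disjoint, $\mb G$ has rank at most $k$ and eigenvalues in $[0,1]$. So $\log Z_f-\tilde\E\log Z_f$ is distributed as $\sum_{i=1}^{kd}\alpha_i(\zeta_i^2-1)$, with independent standard normal $\zeta_i$ and $0\le\alpha_i\le(1+b)/2$.

For $0\le x\le1/4$ we have $\log\E e^{x(\zeta_1^2-1)}\le2x^2$. Bounding a maximum of exponentials by their sum, we obtain, for $0<\nu\le1/(2+2b)$,
\[ \tilde\E\max_{f\in\mathcal S}\log Z_f\le\frac{\log|\mathcal S|}{\nu}+\frac{\nu(1+b)^2}{2}\,kd . \]
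By \eqref{eq:count}, this is $o(kd)$ if $\nu\to0$ slowly enough. Together with \eqref{eq:ElogL}, this proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

The upper bound is Theorem~\ref{thm:upper} with $H=n\log k$ and $\epsilon=d^{-1/3}$. For the lower bound, we may pass to a subsequence along which $h\to h_0\in[0,\infty]$. We will use that the Bayes risks of independent blocks of rows add. A row with prior $\mathcal N(\mb 0,v\mb I)$ has Bayes risk $dv/(1+v)$, which tends to $d$ as $v\to\infty$. We call such a row \emph{free}.

\emph{Case $h_0=0$.} Take $k-1$ free rows and set the others to zero. Then $R^*\ge(k-1)d$, and $\psi(0)=1$.

\emph{Case $h_0=\infty$.} Fix $C>0$ and set all but $\lfloor C\log k\rfloor$ columns to zero. Lemma~\ref{lem:code} with $\rho=1/C$ gives
\[ \liminf\frac{R^*}{n\log k}\ge C\big(1-e^{-2/C}\big). \]
The right side tends to $2$ as $C\to\infty$, and $kd\,\psi(h)\sim2n\log k$.

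\emph{Case $0<h_0<\infty$.} Here $n/k\to\infty$. Put
\[ \phi:=\min(1,h_0/h_*),\qquad k_1:=\lfloor\phi(k-1)\rfloor,\qquad r:=\lfloor(n-k)/k_1\rfloor . \]
Then $2r\log k_1/d\to h_0/\phi$. Fix $0<b<\beta(h_0/\phi)$, and let $\pi$ be the prior of Theorem~\ref{thm:lower} for $k_1r$ rows and $k_1$ clusters. We have
\[ I(\bTh;\mb Y)=\tfrac12\E_\pi\norm{\bTh}^2-\KL(\mathbb P_\pi\|\mathbb P_0). \]
By Fact~\ref{f:immse}, Lemma~\ref{lem:area} applies with $\bar D\equiv\E_\pi\norm{\bTh}^2$ and $\gamma=o(kd)$. For fixed $\delta$, the rescaled prior has Bayes risk at least $(1-\delta-o(1))\,b\,k_1d$.

Add $k-1-k_1$ free rows and set the remaining rows to zero. The resulting matrix lies in $\mathcal C_k$. Letting $\delta\downarrow0$ and $b\uparrow\beta(h_0/\phi)$, we get
\[ \liminf\frac{R^*}{kd}\ge\phi\,\beta(h_0/\phi)+1-\phi . \]
If $h_0\ge h_*$, the right side is $\beta(h_0)$. Otherwise it is $1+(b_*-1)h_0/h_*=1+\mu_*h_0$. In both cases it equals $\psi(h_0)$. \qed

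\subsection{Proof of Theorem~\ref{thm:low}}\label{pf:low}

Since $d=O(\log k)$, the factor $1-k^{-2/d}$ is bounded away from zero. The lower bound follows from Lemma~\ref{lem:code} along subsequences on which $(\log k)/d$ converges in $(0,\infty]$.

For the upper bound, take a finitely supported prior on $\mathcal C_k$ and view $\bTh$ as a vector in $\R^{nd}$. Assign a labelling to each support point, with projection $\mb P$. Projecting the data shows that $D_P(t)\le kd/t$. By Fact~\ref{f:immse} and the Cauchy--Schwarz inequality, $D'\le-D^2/(nd)$. So Lemma~\ref{lem:riccati} applies to $D/(nd)$, with $D(1)/(nd)=a/(1+a)$. By \eqref{eq:area}, for $\epsilon\in(0,1)$,
\[ 2n\log k\ge\int_\epsilon^1\left(\frac{nd\,a}{1+at}-\frac{kd}t\right)dt=nd\log\frac{1+a}{1+a\epsilon}-kd\log\frac1\epsilon . \]
Since $(1+a\epsilon)/(1+a)=1-(1-\epsilon)D(1)/(nd)$, this rearranges to
\[ D(1)\le\frac{nd}{1-\epsilon}\left(1-k^{-2/d}\,\epsilon^{k/n}\right). \]
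Take $\epsilon=k/n$, so that $\epsilon\to0$ and $\epsilon^{k/n}\to1$, and apply Fact~\ref{f:minimax}. \qed

\subsection{Proofs of the corollaries}

\emph{Corollary~\ref{cor:kmeans}.} Let $F(\mb Y)$ be the maximum of $\norm{\mb P\mb Y}$ over the projections of all labellings. The function $F$ is $1$-Lipschitz, and $\norm{\hat\bTh_{\rm LS}}=F(\mb Y)$.

Fix $0<b<\beta(h_0)$. Take the prior $\pi$ of Theorem~\ref{thm:lower} with $k-1$ clusters of size $\lfloor(n-k)/(k-1)\rfloor$, and set the remaining rows to zero. Using the true labelling, which has $k$ nonempty clusters, we get
\[ \E_\pi F^2\ge\E_\pi\norm{\bTh}^2+kd=(1+b+o(1))\,kd . \]
By Fact~\ref{f:t2} and the triangle inequality in $L^2$, the same asymptotic lower bound holds for $\E F^2$ under $\mathbb P_0$. Let $b\uparrow\beta(h_0)$ and use Theorem~\ref{thm:main}.

The inequality $1+\beta(h_0)>\psi(h_0)$ is clear for $h_0\ge h_*$. For $h_0<h_*$, concavity of $\beta$ gives $\beta(h_0)\ge b_*h_0/h_*>\mu_*h_0$. \qed

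\emph{Corollary~\ref{cor:adapt}.} We use Nemirovski's randomization \cite{nemirovski}. Let $\alpha=n^{-1/2}$ and let $\mb W'$ be an independent copy of $\mb W$. The matrices $\mb Y+\sqrt\alpha\,\mb W'$ and $\mb Y-\mb W'/\sqrt\alpha$ are independent observations of $\bTh$, with noise variances $1+\alpha$ and $1+1/\alpha$.

From the first, compute for each $k\in[n]$ an estimator with maximum risk at most $(1+\alpha)R^*(n,d,k)+1$ over $\mathcal C_k$. Combine these $n$ estimators by Fact~\ref{f:ew}, using the second observation. For every $k$, the result has maximum risk over $\mathcal C_k$ at most
\[ (1+\alpha)R^*(n,d,k)+1+4(1+\sqrt n)\log n . \]
Averaging over $\mb W'$ does not increase the risk. In both theorems, $R^*/n$ is bounded away from zero, so the bound is $(1+o(1))R^*$. \qed

\section{Concluding remarks}\label{sec:conc}

We have found the sharp minimax constant for estimating Gaussian means that form many clusters. The constant depends on the ratio between the entropy of the labels and the number of continuous parameters, and the two costs do not simply add.

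Two regimes are not settled here. The first is bounded $k$, for which Theorem~\ref{thm:upper} remains valid but we do not claim that it is sharp. The second is the corner in which $k$ is proportional to $n$ and $d$ is proportional to $\log n$.

Our upper bounds come from the minimax theorem, so they do not provide an estimator in closed form. Finding one would be useful. The computational lower bounds for clustering in \cite{egv,cv} suggest that it may not be possible to attain the minimax risk in polynomial time in every regime.

Another question is whether $\psi$ also gives the minimax risk when both rows and columns are clustered. Our martingale argument uses the product structure across columns, so it does not apply directly to that model.

\appendices
\section{Proofs of general lemmas}

\subsection{Proof of Lemma~\ref{lem:tangent}}

The function $\log(1+b)-2b/(1+b)$ vanishes at $0$, has derivative $(b-1)/(1+b)^2$, and tends to infinity. So it has exactly one positive root $b_*$, and it is nonnegative for $b\ge b_*$.

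Put $b=\max(b_*,\beta(h))$, $\mu=1+1/b$ and $c=\mu\log(1+b)-1$. Then $c\ge1$, with equality when $b=b_*$. The concave function $s-\mu u(s)$ is maximized at $s=b$, where it equals $c$. This proves \eqref{eq:tangent}. If $h\ge h_*$, then $c+\mu h=c+\mu u(b)=b=\beta(h)$. If $h\le h_*$, then $c+\mu h=1+\mu_*h$. \qed

\subsection{Proof of Lemma~\ref{lem:riccati}}

If $\lambda(1)=0$, take $a=0$. Otherwise $\lambda>0$ on $[0,1]$ and $(1/\lambda)'\ge1$. Hence $0<1/\lambda(t)\le1/\lambda(1)-1+t$. Setting $t=0$ shows that $1/a:=1/\lambda(1)-1$ is positive, and the claim follows. \qed

\subsection{Proof of Lemma~\ref{lem:area}}

Both $D$ and $\bar D$ are nonincreasing, so
\[ \delta D(1-\delta)\ge\int_{1-\delta}^1D\ge\int_{1-\delta}^1\bar D-\gamma\ge\delta\bar D(1)-\gamma . \]
The Bayes risk in question is $(1-\delta)D(1-\delta)$. \qed

\subsection{Proof of Lemma~\ref{lem:code}}

We draw the rows independently from a law on at most $k$ points of $\R^d$. It suffices to bound the Bayes risk of one row.

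Suppose that $\rho<\infty$, so that $d\to\infty$. Put $v=e^{2\rho}-1$. The Gaussian channel with power constraint $v$ has capacity $\rho$. By the channel coding theorem \cite{cover}, for each $0<\rho'<\rho$ there are codes with $\lceil e^{\rho'd}\rceil\le k$ words, squared norms at most $vd$, and vanishing error probability. Let $\mb x$ be uniform on such a code. Fano's inequality and Fact~\ref{f:immse} give $\int_0^1D\ge2\rho'd-o(d)$.

A linear estimator gives $D(t)\le\bar D(t):=dv/(1+tv)$, and $\int_0^1\bar D=2\rho d$. Apply Lemma~\ref{lem:area} with $\gamma=2(\rho-\rho')d+o(d)$ and $\bar D(1)=d(1-e^{-2\rho})$. Then let $\rho'\uparrow\rho$, and afterwards $\delta\downarrow0$.

If $\rho=\infty$, then $M:=\lfloor k^{1/d}\rfloor\to\infty$. By Fact~\ref{f:minimax} for a single unrestricted mean, there are laws on at most $M$ points of $\R$ with Bayes risk tending to $1$. Their $d$-fold products have at most $k$ points. \qed

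\section{Proof of Lemma~\ref{lem:column}}

We use the notation of Fact~\ref{f:immse} with $\mb x=\bth$, so that $\mb y$ is the observation at time $t=1$. We must bound $D(1)$.

Let $\mb Q=\E\mb P$, with orthonormal eigenvectors $\mb v_i$ and eigenvalues $q_i\in[0,1]$. Then $\sum_iq_i\le k$. Put $\lambda_i(t):=\E\,\mb v_i^T\mb A_t\mb v_i$, so that $D=\sum_i\lambda_i$. By Fact~\ref{f:immse} and Jensen's inequality, $\lambda_i'\le-\lambda_i^2$. Lemma~\ref{lem:riccati} gives numbers $a_i\ge0$ with
\begin{equation}\label{eq:lam}
\lambda_i(1)=\frac{a_i}{1+a_i},\qquad\lambda_i(t)\ge\frac{a_i}{1+a_it}.
\end{equation}
If $q_i=0$, then $\mb P\mb v_i=\mb 0$ almost surely, so $\ip{\mb v_i}{\bth}=0$ and $a_i=0$. We can therefore choose $s_i\ge0$ with
\begin{equation}\label{eq:s}
q_is_i=(1-q_i)a_i\qquad\text{for all }i .
\end{equation}

\emph{An estimator that knows $\mb P$.} Fix $t\in(0,1]$. Let $\mb M$ be diagonal in the basis $(\mb v_i)$, with entries
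\[ x_i=x_i(t):=\frac{s_it}{1+s_it}\in[0,1], \]
and let $\mb N=\mb I-\mb M$. These matrices are deterministic. Consider the estimator $\mb P(\mb N\mb m_t+\mb M\mb y_t/t)$. With $\mb e:=\bth-\mb m_t$, its error is $\mb P(\mb N\mb e-\mb M\mb B_t/t)$, because $\mb P\bth=\bth$. Hence
\[ D_P(t)\le\E\norm{\mb N\mb e}^2+\frac1{t^2}\E\norm{\mb P\mb M\mb B_t}^2-\frac2t\,\E\ip{\mb M\mb P\mb N\mb e}{\mb B_t}. \]
The first term equals $\sum_i(1-x_i)^2\lambda_i(t)$, and the second equals $\sum_iq_ix_i^2/t$.

For the third term, condition on $(\mb P,\bth)$. Then $\mb e$ is a bounded smooth function of $\mb B_t\sim\mathcal N(\mb 0,t\mb I)$, with Jacobian $-\mb A_t$. Write $\mb P_t:=\E[\mb P\mid\mb y_t]$. By Stein's lemma (Gaussian integration by parts), the third term equals
\[ 2\,\E\tr(\mb M\mb P\mb N\mb A_t)=2\sum_iq_ix_i(1-x_i)\lambda_i(t)+2\,\E\tr\big(\mb M(\mb P_t-\mb Q)\mb N\mb A_t\big). \]
Since $\mb y_t$ is $t\mb y$ plus independent noise, $\E\norm{\mb P_t-\mb Q}^2\le\Delta^2$. The matrices $\mb M$ and $\mb N$ are contractions, and $\E\norm{\mb A_t}^2=-D'(t)$. So the last term is at most $2\Delta\sqrt{-D'(t)}$. Altogether,
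\begin{equation}\label{eq:gap}
D(t)-D_P(t)\ge\sum_i\Big\{\big[x_i^2+2(1-q_i)x_i(1-x_i)\big]\lambda_i(t)-\frac{q_ix_i^2}t\Big\}-2\Delta\sqrt{-D'(t)} .
\end{equation}

\emph{One eigendirection.} We drop the index $i$. The coefficient of $\lambda(t)$ in \eqref{eq:gap} is nonnegative, so we may insert the lower bound in \eqref{eq:lam}. Using \eqref{eq:s} and $x/t=s(1-x)$, we find that the expression in braces is at least
\[ \frac{(1-q)a\,[x^2+2x(1-x)]-qx^2/t}{1+at}=\frac{qs\,x}{1+at}\ge\frac{qs\,x(t)}{1+a}. \]
The function $x(t)$ is nondecreasing, and $\int_0^1s\,x(t)\,dt=u(s)$. Hence $\int_\epsilon^1s\,x(t)\,dt\ge(1-\epsilon)u(s)$.

\emph{Integration.} We integrate \eqref{eq:gap} over $[\epsilon,1]$. By \eqref{eq:area} and the bound $\int_\epsilon^1\sqrt{-D'}\le\sqrt{D(\epsilon)}$,
\begin{equation}\label{eq:int}
(1-\epsilon)\sum_i\frac{q_i\,u(s_i)}{1+a_i}\le2J+2\Delta\sqrt{D(\epsilon)} .
\end{equation}
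On the other hand, \eqref{eq:tangent}, \eqref{eq:s} and $c\ge1$ give
\[ \mu\,\frac{q_i\,u(s_i)}{1+a_i}\ge\frac{(1-q_i)a_i-cq_i}{1+a_i}=\lambda_i(1)-q_i\,\frac{a_i+c}{1+a_i}\ge\lambda_i(1)-cq_i . \]
Summing over $i$ and using \eqref{eq:int}, we obtain
\[ D(1)\le ck+\frac{2\mu}{1-\epsilon}\Big(J+\Delta\sqrt{D(\epsilon)}\Big). \]

Finally, the estimator $\mb P\mb y_t/t$ shows that $D_P(t)\le k/t$. By \eqref{eq:area} again,
\[ D(\epsilon)\le\frac2\epsilon\int_{\epsilon/2}^{\epsilon}D(t)\,dt\le\frac2\epsilon\,(2J+k\log2)\le\frac{4(J+k)}{\epsilon}. \]
Substituting this bound proves the lemma. \qed

\end{document}
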